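# A short proof of Lie's third theorem for pseudoactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaom proved that every Lie algebroid with a flat Cartan connection is integrated by a pseudoaction. We give a short, self-contained proof. For an action of the Lie algebra of a group $K$ on a manifold $N$, we define the integrating groupoid by two equations, as an open subset of the space of germs of maps $K\times N\to N$. It is then automatically a manifold, and its operations have one-line formulas in the tautological charts. The only substantial inputs are the local Frobenius theorem and Lie's theorems for finite-dimensional Lie groups.

## 1. The theorem

Let $M$ be a connected manifold. A Lie groupoid $G\rightrightarrows M$ has source $\alpha$ and target $\beta$. As usual [MM], its base and source fibres are Hausdorff, but $G$ itself need not be. We allow auxiliary groupoids that are not second countable. The Lie algebroid of $G$ is $\ker T\alpha|_M$, with anchor $\#$. All brackets, including those of Lie algebras, are defined by right-invariant vector fields. The following definitions are those of [B16].

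**Pseudoactions.** Let $\mathcal F$ be a foliation of $G$ such that $\alpha$ and $\beta$ restrict to local diffeomorphisms from each leaf to $M$. We regard local bisections as local sections of $\alpha$, and call one *flat* if it is tangent to $\mathcal F$. Thus:

$$\text{exactly one germ of flat bisection passes through each arrow.}\tag{1}$$

The foliation is a *pseudoaction* if the unit bisection is flat and flat bisections are closed under products and inverses. Then $\operatorname{pseud}(\mathcal F)$ consists of the local transformations of $M$ that are locally of the form $\beta\circ b$ with $b$ flat.

**Twisted Lie algebra actions.** A linear connection $\nabla$ on a Lie algebroid $\mathfrak g$ is *Cartan* if $sX=J^1X+\nabla X$ defines a Lie algebroid morphism $s:\mathfrak g\to J^1\mathfrak g$. If $\nabla$ is also flat, $(\mathfrak g,\nabla)$ is a *twisted Lie algebra action*. Then $\operatorname{pseud}(\nabla)$ consists of the local transformations that are locally finite composites of flows $\Phi^t_{\#X}$, where the $X$ are local parallel sections.

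**Differentiation.** A pseudoaction defines a morphism $S:G\to J^1G$, which sends an arrow to the 1-jet of the flat bisection through it. Its derivative defines a connection $\nabla^{\mathcal F}$ by
$$dS(X)=J^1X+\nabla^{\mathcal F}X.$$
We say that $\mathcal F$ *formally integrates* $(\mathfrak g,\nabla)$ if $G$ has Lie algebroid $\mathfrak g$ and $\nabla^{\mathcal F}=\nabla$. It *integrates* $(\mathfrak g,\nabla)$ if $\operatorname{pseud}(\mathcal F)=\operatorname{pseud}(\nabla)$.

**Theorem** (Blaom [B16, Theorem 2.6]). *Let $(\mathfrak g,\nabla)$ be a twisted Lie algebra action on $M$.*

*(a) It is formally integrated by a pseudoaction on a source-connected, second countable Lie groupoid.*

*(b) Every pseudoaction on a source-connected Lie groupoid that formally integrates it also integrates it.*

*In particular, some pseudoaction both integrates and formally integrates $(\mathfrak g,\nabla)$.*

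We prove (b) in §3 and (a) in §§4–5. In §6 we deduce Blaom's uniqueness supplement and his theorem on complete actions.

## 2. Earlier proofs and what is new

Palais [Pa] integrated Lie algebra actions to local group actions, and Dazord [Da] proved that action algebroids are integrable. Blaom's proof builds on both results. It is the only published proof of the full theorem that I know.

Part (a) can also be assembled from general theory. One integrates the algebroid as a quotient of the monodromy groupoid of a foliation, as in Moerdijk and Mrčun [MM]. One then integrates the connection by the theorems of Crainic, Salazar and Struchiner on multiplicative distributions and their involutivity [CSS, Theorems 2 and 3]; see also [B16b]. This route is short to state, but the work lies in the cited results. Even its first step needs the smooth structure on leafwise homotopy classes of paths.

**What is new is the proof**, and chiefly the definition of the groupoid by equations (L) and (R) in §4. The proof of the Theorem uses no integration theorem for algebroids, their morphisms or their connections. It also uses no monodromy or holonomy groupoid. It compares with Blaom's as follows.

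| Task | In [B16] | Here |
|---|---|---|
| Local action | Palais' theorem, derived from Dazord's theorem, Lie I and II for groupoids, and a shrinking lemma | One Frobenius chart |
| Smooth structure | Chains modulo an equivalence relation, with overlap lemmas | An open subset of a space of germs |
| Lifting deck transformations | Lie I and II for pseudoactions | Transport of structure |
| Equality of pseudogroups | Separate arguments for the model, its coverings and its quotient | One connectedness argument |

Several ideas are borrowed. The distribution in Step 1 of §4 is Palais' graph distribution. Recording an arrow by a group element and a germ is how Blaom identifies chains. The passage to the universal cover is also his [B13]. The use of germs to globalize local groupoid data goes back to Pradines; see [AB] and [De].

## 3. Formal integrations are integrations

We first recall exponentials. For a local section $X$ of the Lie algebroid of $G$, let $\exp(tX)(x)$ be the point reached at time $t$ from $1_x$ along the right-invariant field $X^R$. Integral curves are unique because they lie in source fibres.

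For a bisection $b$, write $b\cdot g=b(\beta g)\,g$. By right invariance, the flow of $X^R$ is $g\mapsto\exp(tX)\cdot g$. Each $\exp tX$ is a local bisection, and
$$\exp(sX)\exp(tX)=\exp((s+t)X),\qquad \beta\circ\exp tX=\Phi^t_{\#X}.\tag{2}$$
The first identity holds wherever its left side is defined. The two sides of the second have the same domain: along a compact trajectory of $\#X$ the exponential exists for a uniform short time, and the short pieces can be multiplied.

The standard identification of the Lie algebroid of $J^1G$ with $J^1\mathfrak g$ is given by $J^1X=\frac{d}{dt}\big|_0\, j^1(\exp tX)$.

**Lemma 1.** *Let $\mathcal F$ be a pseudoaction on $G$, and let $\nabla$ be a flat connection on the Lie algebroid of $G$. Then $\nabla^{\mathcal F}=\nabla$ if and only if $\exp X$ is flat for every local $\nabla$-parallel section $X$.*

*Proof.* Let $X$ be any local section. Since $S$ and $j^1$ preserve products, $S\circ\exp tX$ and $j^1(\exp tX)$ are local one-parameter groups of bisections of $J^1G$. Their generators are $dS(X)$ and $J^1X$. So they coincide if and only if $\nabla^{\mathcal F}X=0$. By the definition of $S$, they also coincide if and only if every $\exp tX$ is flat.

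Finally, $\nabla$ has local parallel frames. Hence $\nabla^{\mathcal F}=\nabla$ exactly when every $\nabla$-parallel section is $\nabla^{\mathcal F}$-parallel. ∎

Given such a $\nabla$, a *word* is a local bisection $\exp X_1\cdots\exp X_r$, where the $X_i$ are local parallel sections. Words are closed under products and inverses, so their values form a subgroupoid $G^0\subset G$.

**Lemma 2.** *The source fibre of $G^0$ over $x$ is the connected component of $1_x$ in $\alpha^{-1}(x)$.*

*Proof.* Declare $g$ equivalent to $b\cdot g$ for every word $b$. This is an equivalence relation on $\alpha^{-1}(x)$. Its classes are path connected, because equivalent arrows are joined by a sequence of flow lines.

The classes are also open. Indeed, if $X_1,\dots,X_d$ is a parallel frame near $\beta g$, then
$$(t_1,\dots,t_d)\mapsto\exp\Big(\sum t_iX_i\Big)\cdot g\in\alpha^{-1}(x)$$
has invertible derivative at $0$. So the classes are the connected components. ∎

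**Proof of (b).** By Lemma 1, all words are flat. By Lemma 2, a word passes through every arrow. By (1), the germs of flat bisections are therefore exactly the germs of words. Composing with $\beta$ and using (2) gives $\operatorname{pseud}(\mathcal F)=\operatorname{pseud}(\nabla)$. ∎

## 4. The groupoid of germs

Let $K$ be a Lie group whose Lie algebra $\mathfrak k$ acts on a manifold $N$ by a homomorphism $\xi\mapsto\xi^\dagger$. Let $\Phi_\xi$ be the time-one flow of $\xi^\dagger$. The map $(\xi,x)\mapsto\Phi_\xi(x)$ is defined and smooth near $\{0\}\times N$.

For a smooth map $u$ from an open subset of $K\times N$ to $N$, write $u_k=u(k,\cdot)$, and let $[u]_{k,x}$ be the germ of $u$ at $(k,x)$. The set of all such germs is a manifold, in general neither Hausdorff nor second countable. Its charts are the maps $(k,x)\mapsto[u]_{k,x}$. Two maps have the same germ on an open set of points, and the transition maps are identities. The projection
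$$p=(\Omega,\alpha):[u]_{k,x}\mapsto(k,x)$$
is a local diffeomorphism.

**Definition.** Let $E$ be the set of germs $[u]_{k_0,x_0}$ such that $u_{k_0}$ is a local diffeomorphism at $x_0$ and
$$u_{e^\xi k}(x)=\Phi_\xi(u_k(x)),\tag{L}$$
$$u_{ke^\xi}(x)=u_k(\Phi_\xi(x))\tag{R}$$
for all $(\xi,k,x)$ near $(0,k_0,x_0)$.

These are the identities that a global action of $K$ would satisfy. The definition is an open condition on germs, so $E$ is a manifold.

**Proposition 3.** *$E$ is a Lie groupoid over $N$. The foliation by the fibres of $\Omega:E\to K$ is a pseudoaction that formally integrates the action algebroid $\mathfrak k\times N$ with its trivial connection. The subgroupoid $E^0$ is open and second countable.*

*Proof.* Below, juxtaposition of maps means composition. In Steps 1–3, inverses are local, and identities hold for all values of the variables near the base point.

By (L), the germ $[u]_{k,x}$ is determined by the pair $(k,\operatorname{germ}_xu_k)$. So $E$ is a subset of the abstract groupoid $K\times\operatorname{Germ}(N)$, where $\operatorname{Germ}(N)$ is the groupoid of germs of local diffeomorphisms of $N$. On $E$, the source map is the submersion $\alpha$, and the target map $\beta([u]_{k,x})=u_k(x)$ is smooth. Steps 1–3 show that $E$ is a subgroupoid with smooth operations.

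*Step 1: units.* The vector fields $(\xi^R,\xi^\dagger)$ span an involutive distribution on $K\times N$, complementary to the slices $\{k\}\times N$. In a Frobenius chart at $(1,x_0)$, projection along the plaques onto $\{1\}\times N$ is a smooth $N$-valued map $f$ with $f_1=\mathrm{id}$.

The time-one flow of $(\xi^R,\xi^\dagger)$ is $(k,y)\mapsto(e^\xi k,\Phi_\xi y)$, so $f_{e^\xi k}\Phi_\xi=f_k$. Hence $a_k:=f_k^{-1}$ satisfies (L), and $a_1=\mathrm{id}$. Putting $k=1$ in (L) gives $a_{e^\xi}=\Phi_\xi$. So (L) says that $a_{hk}=a_ha_k$ for $h,k$ near $1$, and taking $k=e^\xi$ in this identity gives (R).

Thus $E$ contains the units, and the unit map $x\mapsto[a]_{1,x}$ is smooth.

*Step 2: products.* Take $[v]_{h_0,y_0}$ and $[u]_{k_0,x_0}$ in $E$ with $y_0=u_{k_0}(x_0)$. Define $w$ near $(h_0k_0,x_0)$ by $w_l=v_{lk_0^{-1}}u_{k_0}$. For $h$ near $h_0$ and $k=e^\xi k_0$ near $k_0$, (L) for $u$ and (R) for $v$ give
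$$v_hu_k=v_h\Phi_\xi u_{k_0}=v_{he^\xi}u_{k_0}=w_{hk}.$$
By this identity, $w$ inherits (L) from $v$ and (R) from $u$, and
$$[v]_{h,u_k(x)}\,[u]_{k,x}=[w]_{hk,x}.$$
Since $(h,k,x)$ are local coordinates on the manifold of composable pairs, multiplication is smooth.

*Step 3: inverses.* Given $[u]_{k_0,x_0}\in E$, put $\bar u_k=(u_{k^{-1}})^{-1}$. By the inverse function theorem, $\bar u$ is smooth near $(k_0^{-1},u_{k_0}(x_0))$. Inverting (R) for $u$ gives (L) for $\bar u$, and inverting (L) gives (R). So inversion is the smooth map
$$[u]_{k,x}\mapsto[\bar u]_{k^{-1},u_k(x)}.$$

*Step 4: source fibres are Hausdorff.* Arrows with different images in $K$ are separated by $\Omega$. Consider then $[u]_{k,x}$ and $[v]_{k,x}$, with their neighbourhoods $\{[u]_{e^\xi k,x}\}$ and $\{[v]_{e^\xi k,x}\}$ in $\alpha^{-1}(x)$, where $\xi$ ranges over a small ball. If these neighbourhoods meet, (L) gives $\Phi_\xi u_k=\Phi_\xi v_k$ near $x$ for some $\xi$. Then $u_k=v_k$ near $x$, so the two arrows are equal.

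Hence $E$ is a Lie groupoid, and $\Omega$ is a morphism.

*Step 5: the algebroid.* Since $p$ is a local diffeomorphism, $T\Omega$ identifies the Lie algebroid of $E$ with $\mathfrak k\times N$ as a vector bundle. Since $\Omega$ is a morphism, the right-invariant field of the constant section $\xi$ is $p$-related to $(\xi^R,0)$. So constant sections have the same brackets as in $\mathfrak k$. The anchor sends $(\xi,x)$ to $\frac d{dt}\big|_0a_{e^{t\xi}}(x)=\xi^\dagger(x)$. This is the action algebroid.

*Step 6: the pseudoaction.* The fibres of $\Omega$ are locally parametrized by $x\mapsto[u]_{k,x}$. On them, $\alpha$ and $\beta$ are the local diffeomorphisms $\mathrm{id}$ and $u_k$. A bisection $b$ is flat exactly when $\Omega\circ b$ is locally constant. Since $\Omega$ is a morphism, the foliation is a pseudoaction.

By Step 5, $\Omega\circ\exp\xi$ is the constant $e^\xi$, so $\exp\xi$ is flat. By Lemma 1, the induced connection is the trivial one.

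*Step 7: the subgroupoid $E^0$.* Choose a ball $B\subset\mathfrak k$ about $0$ on which $\xi\mapsto e^\xi$ is an open embedding. Since $\exp\xi=(\exp(\xi/n))^n$, the set $E^0$ is the union over $r\ge1$ of the images of the maps
$$(\xi_1,\dots,\xi_r,x)\mapsto(\exp\xi_1\cdots\exp\xi_r)(x),$$
each defined on an open subset of $B^r\times N$. These maps are submersions, because their composites with $p$ are $(e^{\xi_1}\cdots e^{\xi_r},x)$. Their images are therefore open and second countable, and so is $E^0$. ∎

## 5. The twist: proof of (a)

Let $q:N\to M$ be the universal cover, with deck group $\Lambda$. Let $\mathfrak k$ be the space of parallel sections of the pulled-back algebroid $q^*\mathfrak g$. For $X,Y\in\mathfrak k$, the Cartan condition gives
$$s[X,Y]=[sX,sY]=[J^1X,J^1Y]=J^1[X,Y],$$
so $[X,Y]\in\mathfrak k$. Thus $\mathfrak k$ is a Lie algebra, acting on $N$ by $\xi^\dagger=\#\xi$.

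Since $\nabla$ is flat and $N$ is simply connected, evaluation $\mathfrak k\times N\to q^*\mathfrak g$ is an isomorphism. It identifies $(q^*\mathfrak g,q^*\nabla)$ with the action algebroid and its trivial connection. Let $K$ be the simply connected Lie group with Lie algebra $\mathfrak k$, and form $E^0\subset E$ as in §4.

The group $\Lambda$ acts on $\mathfrak k$ by push-forward of sections, and hence on $K$ by automorphisms. We have $\lambda(e^\xi)=e^{\lambda\xi}$ and $\Phi_{\lambda\xi}=\lambda\Phi_\xi\lambda^{-1}$. So (L) and (R) are preserved by
$$\lambda[u]_{k,x}=[\lambda u]_{\lambda k,\lambda x},\qquad\text{where }(\lambda u)_{\lambda k}=\lambda\circ u_k\circ\lambda^{-1}.$$
This is an action of $\Lambda$ on $E$ by Lie groupoid automorphisms. It preserves the foliation and, by Lemma 2, the subgroupoid $E^0$. On the Lie algebroid it induces $(\xi,x)\mapsto(\lambda\xi,\lambda x)$, which is the deck action on $q^*\mathfrak g$.

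Put $G=E^0/\Lambda$. If an open set $U\subset N$ is disjoint from its other $\Lambda$-translates, then so is $\alpha^{-1}(U)\subset E^0$. Hence $G$ is a second countable manifold, and the quotient map sends $\alpha^{-1}(U)$ diffeomorphically onto $\alpha^{-1}(qU)$. In particular, the source fibres of $G$ are Hausdorff and connected.

Two classes that are composable over $M$ have composable representatives, unique up to the diagonal action of $\Lambda$. So the groupoid operations descend to $G$, and locally they are those of $E^0$. Thus $G$ is a Lie groupoid over $M$ with Lie algebroid $(q^*\mathfrak g)/\Lambda=\mathfrak g$.

The foliation descends to a foliation $\mathcal F$ of $G$. Germs of flat bisections of $G$ lift to germs of flat bisections of $E^0$, and composable germs have composable lifts. So $\mathcal F$ is a pseudoaction. The connection $\nabla^{\mathcal F}$ is computed locally near the units, so $q^*\nabla^{\mathcal F}=q^*\nabla$ by Proposition 3. Therefore $\nabla^{\mathcal F}=\nabla$.

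This proves (a), and completes the proof of the Theorem. ∎

## 6. Complements

We keep the notation of §5. The first complement is the uniqueness statement that follows the theorem in [B16]. Here, and only here, we use Lie I and II for groupoids [MM, §3 of the arXiv version]:

* For every Lie groupoid $G$ there are a source-simply-connected Lie groupoid $G'$ and a morphism $\pi:G'\to G$ over the identity that induces an isomorphism of Lie algebroids.
* A morphism between the Lie algebroids of two Lie groupoids integrates uniquely if the first groupoid is source-simply-connected.

**Corollary 4** ([B16]). *Every twisted Lie algebra action has a formal integration on a source-simply-connected groupoid. It is an integration, and it is unique up to isomorphism.*

*Proof.* The morphism $\pi:G'\to G$ is a local diffeomorphism, so we can pull back $\mathcal F$. A bisection $b$ of $G'$ is flat exactly when $\pi\circ b$ is flat, so the pullback is a pseudoaction. Since $\pi$ preserves exponentials, the pullback is a formal integration by Lemma 1. It is an integration by (b).

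Given two source-simply-connected formal integrations, the identity of $\mathfrak g$ integrates to an isomorphism of their groupoids. This isomorphism sends words to words. By the proof of (b), it therefore sends leaves to leaves. ∎

A twisted Lie algebra action is *complete* if its geodesics, that is, its parallel $\mathfrak g$-paths, exist for all time. On $N$ the geodesics are the curves $t\mapsto(\xi,\Phi_{t\xi}(x))$. So completeness means that every $\xi^\dagger$ is complete.

**Corollary 5** ([B16, Theorem 2.7]; [Pa] in the untwisted case). *If $(\mathfrak g,\nabla)$ is complete, then $K$ acts on $N$, and $(G,\mathcal F)$ is the twisted Lie group action $(K\times N)/\Lambda$, foliated by the images of the slices $\{k\}\times N$.*

*Proof.* By (2), each $\exp\xi$ is a global bisection. Let $P$ be a source fibre of $E^0$, and let $\omega=\Omega|_P$. With $B$ as in Step 7, the map
$$B\times\omega^{-1}(k)\to\omega^{-1}(e^Bk),\qquad(\xi,g)\mapsto\exp\xi\cdot g,$$
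is a diffeomorphism for each $k\in K$. Its inverse reads off $\xi$ from the value of $\omega$ and applies $\exp(-\xi)$. So $\omega:P\to K$ is a covering.

Since $P$ is connected and $K$ is simply connected, $\omega$ is a diffeomorphism. Hence so is $p:E^0\to K\times N$. Because $\Omega$ is a morphism, $k\cdot x=\beta(p^{-1}(k,x))$ is an action, and $p$ is an isomorphism onto its action groupoid. The map $p$ is $\Lambda$-equivariant and sends leaves to slices. ∎

The construction also gives a conclusion that is not in [B16].

**Corollary 6.** *If $(\mathfrak g,\nabla)$ is real analytic, then the groupoid $G$ of §5 is Hausdorff.*

*Proof.* Parallel sections and their flows are analytic. Let $[u]_{k,x}\in E^0$. By (1), the flat bisection $y\mapsto[u]_{k,y}$ agrees near $x$ with a word. So $u_k$ is a composite of flows near $x$, and by (L) the germ $[u]_{k,x}$ is analytic.

By the identity theorem, distinct analytic germs at the same point have disjoint charts over a small connected neighbourhood. Germs at different points are separated by $p$. Thus $E^0$ is Hausdorff. So are the open sets $\alpha^{-1}(qU)\subset G$ of §5, and arrows with different sources are separated by $\alpha$. ∎
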